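\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\pa}{\partial}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Volume-preserving anisotropic curvature flow: a short proof]{A short convergence proof for a variational scheme for the volume-preserving anisotropic mean curvature flow in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Minimizing movements; volume-preserving curvature flow; anisotropy; calibrations.}
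\subjclass[2020]{53E10; 49Q20.}

\begin{abstract}
We give a short proof of two theorems of Kubin, La Manna and Pasqualetto: their minimizing movements scheme produces a classical solution of the volume-preserving anisotropic mean curvature flow in the plane, and it converges to this solution for as long as the latter exists. Each time step is constructed by the contraction principle and is then shown to be the only minimizer by the divergence theorem. No regularity theory for almost minimizers is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The approximation of curvature flows by iterated minimization goes back to Almgren, Taylor and Wang \cite{ATW} and to Luckhaus and Sturzenhecker \cite{LS}. Their scheme was adapted to the volume-preserving flow in \cite{MSS}, and to its anisotropic version in \cite{KK}. With a volume constraint there is no comparison principle, which makes it harder to identify the limit of the scheme with the classical solution. In the isotropic case this was done by Julin and Niinikoski \cite{JN}. For related results on surface diffusion, see \cite{CFJK,Kub}.

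This paper concerns the planar flow
\begin{equation}\label{flow}
V_t=\overline{\kappa^\varphi_{E_t}}-\kappa^\varphi_{E_t}\quad\text{on }\pa E_t.
\end{equation}
Here $V_t$ is the outer normal velocity, $\kappa^\varphi_{E_t}$ is the curvature associated with a smooth uniformly elliptic norm $\varphi$, and the bar denotes the average over the boundary. Kubin, La Manna and Pasqualetto \cite{KLP} approximate \eqref{flow} as follows. Given a time step $h$, a set $E$ is replaced by a minimizer of
\begin{equation}\label{functional}
\mathcal F_h(G,E):=P_\varphi(G)+\frac1{2h}d_{L^2}^2(G;E)
\end{equation}
among the sets $G$ of the same area that differ from $E$ only within distance $\delta$ of $\pa E$. In this formula $P_\varphi$ is the anisotropic perimeter and, with $\pi_{\pa E}$ the nearest point projection,
\begin{equation}\label{distance}
d_{L^2}(G;E):=\sup_{\|f\|_{L^2(\pa E)}\le1}\int_{\R^2}(f\circ\pi_{\pa E})(\chi_G-\chi_E)\,dy.
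\end{equation}
For initial sets of class $C^4$, they show that the scheme yields a classical solution for a short time \cite[Theorem 6.1]{KLP}, and that it converges to the classical solution on every compact subinterval of its interval of existence \cite[Theorem 7.4]{KLP}.

The proof in \cite{KLP}, which is the only one we know of, starts from an arbitrary minimizer. The volume constraint is replaced by a penalization, and the regularity theory for almost minimizers of $P_\varphi$ shows that the minimizer is a graph. Bounds on this graph are improved in several rounds, and are propagated in time by comparing two consecutive steps. Long times are reached by restarting the scheme at suitably chosen instants.

We start instead from the Euler--Lagrange equation, and the proof reduces to two facts.
\begin{enumerate}
\item A small graph that solves this equation is the only minimizer (Proposition \ref{minimality}). This follows from the divergence theorem and one-dimensional slicing.
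\item Such a graph exists by the contraction principle (Theorem \ref{step}). The linear estimate behind the contraction also shows that an $H^2$-norm of the curvature grows by a factor of at most $1+Ch$, where $C$ depends only on $\varphi$ and on the radius in the uniform ball condition.
\end{enumerate}
Since $C$ does not depend on the norm being estimated, one compactness argument covers both short and long times. We use no result of \cite{KLP} and no existence or regularity theorem for parabolic equations.

Several ingredients are borrowed. Formula \eqref{xi} and the idea of propagating Sobolev bounds on the curvature through the Euler--Lagrange equation come from \cite{KLP}, which builds on \cite{CFJK,Kub}. The two-point formula \eqref{twopoint} is used in \cite{JN}, as is the principle that higher-order bounds make the ball condition an open condition in time. The excess in Section \ref{sec:scheme} is a variant of the relative entropy of \cite{FHLS}; see \cite{Laux,LSU} for its volume-preserving and anisotropic versions. Controlling the non-graphical part of an interface by such an excess, through slicing along normals, appears in \cite{FH}. The product estimates in Lemma \ref{tame} are of the type introduced by Moser \cite{Moser}.

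The scheme is defined in Subsection \ref{sec:setting}. The two main results are Theorem \ref{local}, on short-time existence, and Theorem \ref{global}, on convergence up to the maximal time. They contain the two theorems of \cite{KLP}. They also show that for small $h$ the discrete flow is unique, and that it converges in $C^3$ uniformly in time.

\section{Notation and preliminary results}

For $\nu$ in the unit circle $\mathcal S^1$, let $\tau$ be its clockwise rotation by a right angle. We fix a norm $\varphi\in C^\infty(\R^2\setminus\{0\})$ such that
\[
g(\nu):=\nabla^2\varphi(\nu)\tau\cdot\tau\ge c_g>0\quad\text{for all }\nu\in\mathcal S^1.
\]
Homogeneity and convexity give $\nabla^2\varphi(\nu)\tau=g(\nu)\tau$ and
\begin{equation}\label{convex}
\varphi(n)\ge\nabla\varphi(\nu)\cdot n\quad\text{for }n,\nu\in\mathcal S^1,\text{ with equality exactly when }n=\nu.
\end{equation}
For a set $G$ of finite perimeter, with reduced boundary $\pa^*G$ and outer normal $\nu_G$, we put $P_\varphi(G):=\int_{\pa^*G}\varphi(\nu_G)\,d\Ha^1$. We usually omit $d\Ha^1$. All constants may depend on $\varphi$.

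\subsection{Regular sets and functional spaces}
A \emph{regular set} is a bounded open set $E\subset\R^2$ of class $C^2$, not necessarily connected. Every finite disjoint union of embedded closed $C^2$ curves bounds exactly one regular set. We write $\nu=\nu_E$ for the outer normal, $\kappa=\kappa_E$ for the curvature, and a prime for the arclength derivative in the direction $\tau$. Thus
\begin{equation}\label{frenet}
\nu'=\kappa\tau,\qquad\tau'=-\kappa\nu,\qquad(\nabla\varphi(\nu))'=\kappa_E^\varphi\tau,\qquad\kappa_E^\varphi=g(\nu)\kappa.
\end{equation}
The right-hand side of \eqref{flow} is denoted by $V_E:=\overline{\kappa_E^\varphi}-\kappa_E^\varphi$.

Let $r(E)$ be the largest radius for which $E$ satisfies the interior and exterior ball conditions. Writing out that $y$ lies in neither of the two tangent discs at $x$, we find
\begin{equation}\label{twopoint}
\frac1{r(E)}=\sup_{x\ne y\in\pa E}\frac{2|(x-y)\cdot\nu(x)|}{|x-y|^2}.
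\end{equation}
We have $r(E)>0$ and $|\kappa|\le1/r(E)$. Let $d_E$ be the signed distance from $\pa E$, negative in $E$. The map $(x,s)\mapsto x+s\nu(x)$ is a diffeomorphism from $\pa E\times(-r(E),r(E))$ onto the tube $\{|d_E|<r(E)\}$. Its Jacobian is $1+s\kappa$ and its inverse is $(\pi_{\pa E},d_E)$. In these coordinates
\begin{equation}\label{projection}
\nabla\pi_{\pa E}=\frac{\tau\otimes\tau}{1+s\kappa},\qquad\text{so that }|\nabla\pi_{\pa E}|\le2\text{ for }|s|\le r(E)/2.
\end{equation}

Norms are taken on $\pa E$ unless otherwise indicated, and $\|f\|_{H^m}^2:=\sum_{j\le m}\|f^{(j)}\|_{L^2}^2$. We set
\[
Y(E):=1+\|V_E\|_{H^2},\qquad
\K_{r,M}:=\{E\text{ regular}:\ |E|=1,\ r(E)\ge r,\ Y(E)\le M\}.
\]
When $E\in\K_{r,M}$, we write $Y=Y(E)$ and keep to the following convention: \emph{$C$ depends only on $r$, while $C_M$ depends on $r$ and $M$.} We call a function $f$ on $\pa E$ \emph{tame} if it satisfies bounds of the form $\|f\|_{L^\infty}\le C$ and $\|f\|_{H^2}\le CY$.

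\begin{lemma}\label{tame}
Let $E\in\K_{r,M}$.
\begin{enumerate}
\item[(i)] The length of $\pa E$ is at most $2/r$, and each component has length at least $2\pi r$. Hence $\|f\|_{L^\infty}\le C\|f\|_{H^1}$ and $\|f_1f_2\|_{H^m}\le C\|f_1\|_{H^m}\|f_2\|_{H^m}$ for $m=1,2$.
\item[(ii)] If $f_1,f_2$ are tame, then $\|f_1'f_2'\|_{L^2}\le CY$ and $f_1f_2$ is tame.
\item[(iii)] The curvature $\kappa$ is tame. In particular, $E$ is of class $C^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $1\ge\int_{\pa E}\int_{-r}^0(1+s\kappa)\,ds\ge\frac r2\Ha^1(\pa E)$, and that $\int|\kappa|\ge2\pi$ on each component. For (ii), the identity $\int(f')^4=-3\int f(f')^2f''$ gives $\|f'\|_{L^4}^2\le3\|f\|_{L^\infty}\|f''\|_{L^2}$; now use H\"older's inequality and the Leibniz rule. For (iii), write $\kappa=\kappa_E^\varphi\,q$ with $q:=1/g(\nu)$. The first factor is tame by the definition of $Y$, and $|q|+|q'|\le C$. So $\|\kappa\|_{H^1}\le CY$. Since $|q''|\le C(1+|\kappa'|)$, the function $q$ is tame too, and (ii) applies.
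\end{proof}

\subsection{Formulas for normal graphs}
Let $E$ be a regular set of class $C^3$. A regular set $F$ is a \emph{normal graph} over $\pa E$, with height $\psi\in C^2(\pa E)$, if $|\psi|<r(E)$ and $\pa F$ is the image of $\Psi(x):=x+\psi(x)\nu(x)$. Then $F$ is $\{s<\psi(x)\}$ inside the tube and agrees with $E$ outside it. Put
\[
p=(p_1,p_2):=(\kappa\psi,\psi'),\qquad J:=\sqrt{(1+p_1)^2+p_2^2}.
\]
From \eqref{frenet} we get
\begin{equation}\label{tangent}
\Psi'=(1+p_1)\tau+p_2\nu,\qquad\tilde\nu:=\nu_F\circ\Psi=\frac{(1+p_1)\nu-p_2\tau}{J}.
\end{equation}
Since $\kappa_F\circ\Psi=-J^{-2}\Psi''\cdot\tilde\nu$, it follows that
\begin{equation}\label{curvature}
w:=\kappa_F^\varphi\circ\Psi=g(\tilde\nu)\Big(\frac\kappa J+\frac{p_2p_1'-(1+p_1)p_2'}{J^3}\Big).
\end{equation}
Separating the values of the coefficients of $\kappa$ and $p'$ at $p=0$, we obtain
\begin{equation}\label{expansion}
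w=\kappa_E^\varphi-g(\nu)\psi''+R,\qquad R=\kappa\,a(\nu,p)+b(\nu,p)\cdot p'.
\end{equation}
Here $a,b$ are smooth on $\mathcal S^1\times\{p_1>-1\}$, depend only on $\varphi$, and vanish for $p=0$.

\subsection{Convergence of sets}
Let $m\in\{2,3\}$. For regular sets of class $C^m$, we write $E_n\to E$ in $C^m$ if there are diffeomorphisms $\gamma_n:\pa E\to\pa E_n$ tending to the identity in $C^m(\pa E;\R^2)$. We say that $E^h_t\to E_t$ in $C^m$ \emph{uniformly} on a compact interval $I$ if $E^{h_n}_{t_n}\to E_t$ in $C^m$ whenever $h_n\to0$ and $t_n\to t$ in $I$.

\begin{lemma}\label{compact}
The following hold.
\begin{enumerate}
\item[(i)] If $E_n\to E$ in $C^2$, then $r(E_n)\to r(E)$.
\item[(ii)] If $E_n\in\K_{r,M}$ and $\pa E_n$ tends to a compact set $\Gamma$ in the Hausdorff distance, then $\Gamma=\pa E$ for some $E\in\K_{r,M}$, and $E_n\to E$ in $C^3$.
\item[(iii)] Let $E_n\to E$ in $C^m$, where $E$ is a normal graph over $\pa A$ and $A$ is of class $C^{m+1}$. Then $E_n$ is a normal graph over $\pa A$ for large $n$, and the heights converge in $C^m(\pa A)$.
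\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Taylor's formula, the quotient in \eqref{twopoint} extends continuously to the diagonal and, read through $\gamma_n$, converges uniformly.

(ii) It suffices to argue along subsequences. By Lemma \ref{tame}, we may assume that the number of components of $\pa E_n$ is fixed. Their constant-speed parametrizations are bounded in $H^4$, so we may also assume that they converge in $C^3$ to an immersion with image $\Gamma$. Two points of $\pa E_n$ at distance $\ell\le r$ are joined in $\pa E_n$ by a path of length at most $2\ell$: project the segment between them and use \eqref{projection}. The limit immersion is therefore injective, and $\Gamma$ bounds a regular set $E$. It lies in $\K_{r,M}$ by (i) and the weak lower semicontinuity of the $H^2$-norm.

(iii) The maps $\pi_{\pa A}$ and $d_A$ are $C^m$ in the tube, and $\pi_{\pa A}\circ\gamma_n$ converges in $C^m$ to a diffeomorphism. For large $n$ the height of $E_n$ is thus
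\begin{equation}\label{height}
d_A\circ\gamma_n\circ(\pi_{\pa A}\circ\gamma_n)^{-1},
\end{equation}
which converges in $C^m$.
\end{proof}

Applying (iii) along sequences $(h_n,t_n)$ gives its uniform version. If $E_t^h\to E_t$ in $C^m$ uniformly on $I$ and all the $E_t$ are normal graphs over $\pa A$, then so are all the $E^h_t$ for small $h$. Their heights converge in $C^m$, uniformly on $I$, to an element of $C(I;C^m(\pa A))$.

\subsection{Classical solutions}
\begin{definition}
A family $\{E_t\}$ of regular sets is a \emph{classical solution} of \eqref{flow} if, locally in time, $\pa E_t$ is the image of an embedding $\gamma_t$ of a fixed finite union of circles, where $t\mapsto\gamma_t$ is continuous in $C^2$, is continuously differentiable in $C^0$, and satisfies $\pa_t\gamma_t\cdot\nu_{E_t}(\gamma_t)=V_{E_t}(\gamma_t)$.
\end{definition}

Suppose that the $E_t$, $t\in I$, are normal graphs with heights $f(t)$ over the boundary of a fixed set $E$ of class $C^3$. By \eqref{height}, the definition then says that $f\in C(I;C^2)\cap C^1(I;C^0)$ and
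\begin{equation}\label{graphflow}
\pa_tf(t,x)=\frac{V_{E_t}(y)}{\nu(x)\cdot\nu_{E_t}(y)},\qquad y=x+f(t,x)\nu(x).
\end{equation}
This covers the solutions with $f\in L^\infty(I;H^3)\cap\mathrm{Lip}(I;L^\infty)$ considered in \cite{KLP}. Indeed, such an $f$ is continuous in $C^2$ by interpolation, and then $\pa_tf$ is continuous by the equation.

\begin{lemma}\label{unique}
Two classical solutions on $[0,T]$ with the same initial datum coincide, provided that one of them consists of sets of class $C^3$.
\end{lemma}

\begin{proof}
The set of times at which they agree is closed. It is enough to show that if both equal $E$ at time $t_0$, then they agree shortly afterwards. Near $t_0$ they are normal graphs over $\pa E$, with heights $f_1,f_2$ small in $C^2$. By \eqref{tangent} and \eqref{curvature}, equation \eqref{graphflow} has the form
\[
\pa_tf_i=\alpha(x,f_i,f_i')f_i''+\beta(x,f_i,f_i')+\lambda_i(t)\,\omega(x,f_i,f_i'),
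\qquad\lambda_i=\frac{\int_{\pa E}w_iJ_i}{\int_{\pa E}J_i}.
\]
The coefficients are bounded and Lipschitz in the last two variables, $\alpha=g(\tilde\nu)/J^2\ge c>0$, and $\omega=J/(1+p_1)$ is $C^1$. In this proof the constants may depend on the two solutions. Let $z:=f_1-f_2$, and let $\alpha_1,\omega_1$ be the coefficients evaluated along $f_1$. Then
\[
|\pa_tz-\alpha_1z''-(\lambda_1-\lambda_2)\omega_1|\le C(|z|+|z'|),\qquad|\lambda_1-\lambda_2|\le C\|z\|_{H^2}.
\]
An integration by parts gives $|\int_{\pa E}\omega_1(z-z'')|\le C\|z\|_{H^1}$. Hence
\[
\frac12\frac d{dt}\|z\|_{H^1}^2=\int_{\pa E}\pa_tz\,(z-z'')\le-c\|z\|_{H^2}^2+C\|z\|_{H^1}\|z\|_{H^2}\le C\|z\|_{H^1}^2,
\]
and $z=0$ by Gr\"onwall's lemma.
\end{proof}

\section{The scheme and a minimality criterion}\label{sec:scheme}

\subsection{Setting}\label{sec:setting}
Given a regular set $E$ and $0<\delta<r(E)$, let $\mathcal B_\delta(E)$ consist of the sets $G$ of finite perimeter with $G\Delta E\subset\{|d_E|\le\delta\}$. Sets that differ by a null set are identified, and we use the regular representative whenever there is one.

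\begin{definition}[{\cite[Definition 3.1]{KLP}}]
Let $E_0$ be a bounded open set of class $C^4$ with $|E_0|=1$. An \emph{approximate constrained flat flow} is a family $\{E^{h,\delta}_t\}$ that starts from $E_0$, is constant on each interval $[kh,(k+1)h)$, and is such that $E^{h,\delta}_{(k+1)h}$ solves
\begin{equation}\label{problem}
\min\{\mathcal F_h(G,E):\ G\in\mathcal B_\delta(E),\ |G|=1\}
\end{equation}
with $E=E^{h,\delta}_{kh}$.
\end{definition}

For $G\in\mathcal B_\delta(E)$ and $x\in\pa E$, put
\[
\xi_G(x):=\int_{-\delta}^\delta(\chi_G-\chi_E)(x+s\nu(x))\,(1+s\kappa(x))\,ds.
\]
In the coordinates $(x,s)$, the integral in \eqref{distance} equals $\int_{\pa E}f\xi_G$. Therefore
\begin{equation}\label{xi}
d_{L^2}(G;E)=\|\xi_G\|_{L^2},\qquad|G|-|E|=\int_{\pa E}\xi_G.
\end{equation}
For a normal graph $F$ with height $\psi$ we have $\xi_F=\psi+\kappa\psi^2/2$.

\subsection{Critical graphs are minimizers}
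We use Vol'pert's slicing theorem; see \cite[Theorem 3.108]{AFP} and \cite[Theorem G]{CCF}. It states that, for a planar set $G$ of finite perimeter and almost every line with a given direction $e$, the section of $G$ is equivalent to a finite union of intervals. Their endpoints lie on $\pa^*G$, and $\nu_G\cdot e<0$ at each endpoint where the line enters $G$. Sets of finite perimeter and their reduced boundaries are preserved by diffeomorphisms \cite[Proposition 17.1]{Maggi}. So the same statement holds for almost every normal segment $s\mapsto x+s\nu(x)$ of the tube, with $e=\nu(x)$.

\begin{proposition}\label{minimality}
For $r,\Lambda>0$ there are $\delta_0\in(0,r/2)$ and $h_1>0$ with the following property. Let $\delta\le\delta_0$ and $h\le h_1$, and let $E$ be a regular set of class $C^3$ with $r(E)\ge r$. Let $F$ be a normal graph over $\pa E$ with
\[
|F|=1,\qquad|\psi|\le\delta,\qquad|\tilde\nu-\nu|\le1,\qquad|w|\le\Lambda,
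\]
in the notation of \eqref{tangent} and \eqref{curvature}. If
\begin{equation}\label{EL}
\frac{\xi_F}h+w\quad\text{is constant on }\pa E,
\end{equation}
then $F$ is the unique solution of \eqref{problem}.
\end{proposition}

\begin{proof}
Let $G\in\mathcal B_\delta(E)$ with $|G|=1$. In the tube, consider the $C^1$ field $Z:=\nabla\varphi(\tilde\nu)\circ\pi_{\pa E}$. Define
\begin{gather*}
\mathcal E:=\int_{\pa^*G}\big(\varphi(\nu_G)-Z\cdot\nu_G\big),\qquad\eta:=\xi_G-\xi_F,\\
\mu(x):=\int_{-\delta}^\delta(\chi_G-\chi_F)(x+s\nu(x))\,(s-\psi(x))\,ds.
\end{gather*}
The integrand of the excess $\mathcal E$ is nonnegative by \eqref{convex}. The integrand of $\mu$ equals $|\chi_G-\chi_F|\,|s-\psi|$. Thus $0\le\mu\le2\delta^2$, and $\int_{\pa E}\mu>0$ unless $G=F$.

\smallskip
\noindent\textit{Step 1: An identity for the energy gap.}
By \eqref{frenet} applied to $F$, we have $(\nabla\varphi(\tilde\nu))'=w\Psi'$. Together with \eqref{projection} and \eqref{tangent}, this gives
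\[
(1+s\kappa)\Div Z=w\,(1+\kappa\psi)=w\,(1+s\kappa)-w\kappa\,(s-\psi).
\]
The function $\chi_G-\chi_F$ has compact support in the tube, and $Z\cdot\nu_F=\varphi(\nu_F)$ on $\pa F$. By the divergence theorem,
\[
P_\varphi(G)-P_\varphi(F)=\mathcal E+\int(\chi_G-\chi_F)\Div Z\,dy=\mathcal E+\int_{\pa E}w\eta-\int_{\pa E}w\kappa\mu.
\]
By \eqref{xi}, $d_{L^2}^2(G;E)-d_{L^2}^2(F;E)=\int_{\pa E}(2\xi_F\eta+\eta^2)$ and $\int_{\pa E}\eta=0$. In view of \eqref{EL}, the terms linear in $\eta$ cancel, leaving
\begin{equation}\label{gap}
\mathcal F_h(G,E)-\mathcal F_h(F,E)=\mathcal E+\frac1{2h}\|\eta\|_{L^2}^2-\int_{\pa E}w\kappa\mu.
\end{equation}

\noindent\textit{Step 2: The last term is absorbed by the other two.}
Let
\[
D:=\{y\in\pa^*G:\ \nu_G(y)\cdot\nu(\pi_{\pa E}(y))<0\}.
\]
On $D$ we have $|\nu_G-\tilde\nu\circ\pi_{\pa E}|\ge\sqrt2-1$. By \eqref{convex} and compactness, the integrand of $\mathcal E$ is at least some $c_0=c_0(\varphi)>0$ there. Hence, by \eqref{projection},
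\[
\Ha^1(\pi_{\pa E}(D))\le2\Ha^1(D)\le2\mathcal E/c_0.
\]
For almost every $x\notin\pi_{\pa E}(D)$, the function $s\mapsto\chi_G(x+s\nu(x))$ has no upward jump, by the slicing theorem. The section of $G$ is then $\{s<\sigma\}$ for some $\sigma\in[-\delta,\delta]$. At such a point $\mu=\frac12(\sigma-\psi)^2$ and $|\eta|\ge\frac12|\sigma-\psi|$, so that $\mu\le2\eta^2$. Using $\mu\le2\delta^2$ on $\pi_{\pa E}(D)$, we get
\[
\int_{\pa E}\mu\le2\|\eta\|_{L^2}^2+\frac{4\delta^2}{c_0}\mathcal E.
\]
Put $L:=1+\Lambda/r$, and choose $h_1,\delta_0$ with $4Lh_1\le1$ and $4L\delta_0^2\le c_0$. The first two terms on the right of \eqref{gap} then add up to at least $L\int_{\pa E}\mu$. Since $|w\kappa|\le L-1$, we conclude that $\mathcal F_h(G,E)-\mathcal F_h(F,E)\ge\int_{\pa E}\mu$.
\end{proof}

\section{One time step: existence and regularity estimate}

In this section $E\in\K_{r,M}$, and we abbreviate $g=g(\nu)$ and $V=V_E$. Note that $|g|+|g'|+|V|\le C$. We begin with a linear estimate, in the norm
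\[
\|v\|_*^2:=\|v\|_{H^2}^2+c_gh\|v\|_{H^3}^2.
\]

\begin{lemma}\label{linear}
Let $f_1\in H^2(\pa E)$ and $f_2\in H^1(\pa E)$. The equation $v-hgv''=f_1+f_2$ has a unique solution $v\in H^3(\pa E)$. If $h$ is small in terms of $r$, then
\begin{equation}\label{resolvent}
\|v\|_*^2\le(1+Ch)\|f_1\|_{H^2}^2+\frac Ch\|f_2\|_{H^1}^2.
\end{equation}
\end{lemma}

\begin{proof}
After division by $g$, the Lax--Milgram lemma gives a unique solution in $H^1$, and the equation shows that $v''\in H^1$. For $f\in H^1$ put $\langle f,v\rangle:=\int_{\pa E}(fv+f'v'-f'v''')$. This is the scalar product of $H^2$ when $f\in H^2$. We have $|\langle f_2,v\rangle|\le2\|f_2\|_{H^1}\|v\|_{H^3}$ and
\[
-\langle gv'',v\rangle=\int_{\pa E}\big(g(v''')^2+g'v''v'''+g(v'')^2-gv''v\big)\ge c_g\|v\|_{H^3}^2-C\|v\|_{H^2}\|v\|_{H^3}.
\]
Pairing the equation with $v$ therefore gives
\[
\|v\|_*^2\le\|f_1\|_{H^2}\|v\|_{H^2}+C\big(h\|v\|_{H^2}+\|f_2\|_{H^1}\big)\|v\|_{H^3}.
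\]
By Young's inequality, $\|v\|_*^2\le\|f_1\|_{H^2}^2+Ch\|v\|_{H^2}^2+Ch^{-1}\|f_2\|_{H^1}^2$. Absorbing the middle term yields \eqref{resolvent}.
\end{proof}

\begin{theorem}\label{step}
Let $r,M>0$. There are $C_0,\delta_0>0$, depending only on $r$, and $h_0=h_0(r,M)>0$ such that the following holds. For $E\in\K_{r,M}$ and $h\le h_0$ there is a normal graph $F$ over $\pa E$, with height $hv$ and area $|F|=1$, such that:
\begin{enumerate}
\item[(a)] $\|v\|_{L^\infty}\le C_0$ and $\|v-V_E\|_{L^\infty}+\|hv\nu\|_{C^2}\le C_M\sqrt h$;
\item[(b)] $F$ is the unique solution of \eqref{problem} whenever $C_0h\le\delta\le\delta_0$;
\item[(c)] $Y(F)\le(1+C_0h)\,Y(E)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We take $h_0$ so small that $C_M\sqrt{h_0}\le\frac12$ for each of the finitely many constants $C_M$ below.

\smallskip
\noindent\textit{Step 1: Solution of the Euler--Lagrange equation.}
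For $\psi=hv$ we have $p=h(\kappa v,v')$ and
\[
u:=\frac{\xi_F}h=v+\frac h2\kappa v^2.
\]
We solve the equation $u=\overline w-w$, where bars denote averages over $\pa E$. It implies \eqref{EL}, and also $|F|=1$ by \eqref{xi}. By \eqref{expansion}, it can be written as
\begin{equation}\label{fixed}
v-hgv''=V+N(v),\qquad N(v):=\overline R-R-h\,\overline{gv''}-\frac h2\kappa v^2.
\end{equation}
The vector $p$ is linear in $v$, and Lemma \ref{tame} gives
\begin{equation}\label{pbounds}
\|p\|_{H^1}\le C_Mh\|v\|_*,\qquad\|p'\|_{H^1}\le C_M\sqrt h\,\|v\|_*.
\end{equation}
On the ball $X:=\{v\in H^3:\|v\|_*\le2Y\}$ we thus have $|hv|<r$, $|p|\le\frac12$ and $\|p\|_{H^1}\le1$. For such $p$, the maps $p\mapsto a(\nu,p)$ and $p\mapsto b(\nu,p)$ are $C$-Lipschitz in $H^1$, because $a,b$ are smooth and $H^1$ is an algebra. They also vanish at $p=0$. By \eqref{pbounds}, the two terms $\kappa a$ and $b\cdot p'$ of $R$ are then Lipschitz from $(X,\|\cdot\|_*)$ to $H^1$, with constants $C_Mh$ and $C_Mh^{3/2}$ respectively. The last two terms of $N$ have an explicit factor $h$. Hence
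\[
N(0)=0,\qquad\|N(v_1)-N(v_2)\|_{H^1}\le C_Mh\|v_1-v_2\|_*\quad\text{on }X.
\]
Let $\mathcal Tv$ be the solution given by Lemma \ref{linear} for $f_1=V$ and $f_2=N(v)$. Then
\[
\|\mathcal Tv\|_*^2\le(1+Ch)Y^2+C_Mh\le4Y^2,\qquad\|\mathcal Tv_1-\mathcal Tv_2\|_*\le C_M\sqrt h\,\|v_1-v_2\|_*.
\]
So $\mathcal T$ is a contraction of $X$. Its fixed point $v\in H^3\subset C^2$ solves \eqref{fixed} and defines $F$.

\smallskip
\noindent\textit{Step 2: Proof of (a) and (b).}
Since $v\in X$, we have $\|hv\|_{H^3}\le C_M\sqrt h$, and hence $\|hv\nu\|_{C^2}\le C_M\sqrt h$. Equations \eqref{fixed} and \eqref{expansion} now give
\[
\|v-V\|_{H^1}+\|w-\kappa_E^\varphi\|_{H^1}\le C_M\sqrt h.
\]
In particular $|v|+|w|\le C$, with $C$ independent of $M$. This proves (a). As $|\tilde\nu-\nu|\le C|p|\le C_Mh$, Proposition \ref{minimality} applies with $\Lambda=\Lambda(r)$ and gives (b).

\smallskip
\noindent\textit{Step 3: Proof of (c).}
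We now know that $v$ is tame. By Lemma \ref{tame}, so are $\kappa v$, $\kappa v^2$ and $u$, and
\[
\|p\|_{H^1}+\|\kappa'p\|_{L^2}\le ChY.
\]
Since $a(\cdot,0)=0$, we have the pointwise bound $|\kappa a|+|(\kappa a)'|\le C(|p|+|p'|+|\kappa'p|)$. Thus $\|\kappa a\|_{H^1}\le ChY$. By Step 1, $\|b\cdot p'\|_{H^1}\le C_Mh^{3/2}\le h$. It follows that $\|N(v)\|_{H^1}\le ChY$, and \eqref{resolvent} gives
\begin{equation}\label{vsquare}
\|v\|_{H^2}^2\le\|V\|_{H^2}^2+Ch\|V\|_{H^2}^2+Ch^{-1}\|N(v)\|_{H^1}^2.
\end{equation}
We claim that
\begin{equation}\label{vbound}
\|v\|_{H^2}\le(1+Ch)\|V\|_{H^2}.
\end{equation}
If $Y\ge2$, then $Y\le2\|V\|_{H^2}$, and the claim follows from \eqref{vsquare}. If $Y<2$, then $E\in\K_{r,2}$, so Step 1 gives $\|N(v)\|_{H^1}\le Ch\|v\|_*$, and this term is absorbed by the left-hand side of \eqref{resolvent}.

It remains to pass from $\pa E$ to $\pa F$. The function $J-1-h\kappa v=p_2^2/(J+1+p_1)$ has $H^1$-norm at most $C_Mh^2$. Hence, by Lemma \ref{tame},
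\[
\|J-1\|_{L^\infty}\le Ch,\qquad\|u'J'\|_{L^2}\le h\|u'(\kappa v)'\|_{L^2}+C_Mh^2\le ChY.
\]
Let $U:=u\circ\Psi^{-1}$. By the chain rule, $\|U\|_{H^2(\pa F)}$ is the $L^2(\pa E)$-norm of the vector
\[
J^{1/2}\Big(u,\ \frac{u'}J,\ \frac{u''}{J^2}-\frac{u'J'}{J^3}\Big).
\]
Since $\|u-v\|_{H^2}\le ChY$, this vector differs from $(v,v',v'')$ by at most $ChY$ in $L^2$. Finally, $U+\kappa_F^\varphi$ is constant, so $V_F$ is $U$ minus its average over $\pa F$. By \eqref{vbound},
\[
\|V_F\|_{H^2(\pa F)}\le\|U\|_{H^2(\pa F)}\le\|v\|_{H^2}+ChY\le\|V\|_{H^2}+ChY,
\]
which is (c).
\end{proof}

\section{The iteration and its limit}\label{sec:iteration}

From now on, $E_0$ is a bounded open set of class $C^4$ with $|E_0|=1$, so that $Y(E_0)<\infty$. Fix $0<r<r(E_0)$ and $T_1>0$. Let $C_0,\delta_0$ be the constants of Theorem \ref{step}. As they do not depend on $M$, we may set
\[
M:=e^{C_0T_1}Y(E_0).
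\]
For $h\le h_0(r,M)$ we start from $E^h_0:=E_0$ and proceed inductively. As long as $kh\le T_1$ and $r(E^h_{kh})\ge r$, we let $E^h_{(k+1)h}$ be the set $F$ that Theorem \ref{step} associates with $E^h_{kh}$. This is legitimate because, by (c),
\[
Y(E^h_{kh})\le(1+C_0h)^kY(E_0)\le M.
\]
Let $t_h$ be the last time $kh$ at which a step is taken, and put $E^h_t:=E^h_{kh}$ for $t\in[kh,(k+1)h)$. Then $E_t^h\in\K_{r,M}$ for $t\le t_h$, and
\begin{equation}\label{stop}
t_h+h>T_1\qquad\text{or}\qquad r(E^h_{t_h+h})<r.
\end{equation}
By (b) and induction, if $C_0h\le\delta\le\delta_0$, then the approximate constrained flat flow exists and is unique on $[0,t_h]$, and
\begin{equation}\label{identify}
E^{h,\delta}_t=E^h_t\quad\text{for }0\le t\le t_h.
\end{equation}

\begin{proposition}\label{limit}
Every sequence $h\to0$ has a subsequence along which $t_h\to t_*\in(0,T_1]$ and $E^h_{\min\{t,t_h\}}\to E^*_t$ in $C^3$, uniformly on $[0,t_*]$. The limit is a classical solution of \eqref{flow} starting from $E_0$. If $t_*<T_1$, then $r(E^*_{t_*})\le r$.
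\end{proposition}

\begin{proof}
\textit{Step 1: Compactness.}
Put $\hat E^h_t:=E^h_{\min\{t,t_h\}}$. By Theorem \ref{step}(a), the Hausdorff distance between $\pa\hat E^h_t$ and $\pa\hat E^h_{t'}$ is at most $C_0(|t-t'|+h)$. By the Arzel\`a--Ascoli theorem, along a subsequence these boundaries converge in the Hausdorff distance, uniformly on $[0,T_1]$, and $t_h\to t_*$. Lemma \ref{compact}(ii) shows that $\hat E^h_t\to E_t^*\in\K_{r,M}$ in $C^3$ uniformly on $[0,T_1]$, and that $t\mapsto E_t^*$ is continuous in $C^3$.

Suppose that $t_*<T_1$. By \eqref{stop}, $r(E^h_{t_h+h})<r$ for small $h$. Since $E^h_{t_h}\to E^*_{t_*}$ in $C^3$, Theorem \ref{step}(a) gives $E^h_{t_h+h}\to E^*_{t_*}$ in $C^2$. Hence $r(E^*_{t_*})\le r$ by Lemma \ref{compact}(i). As $r<r(E_0)$, this also proves that $t_*>0$.

\smallskip
\noindent\textit{Step 2: The limit solves the equation.}
Fix $t_0\in[0,t_*]$, and let $\nu$ be the normal of $E:=E^*_{t_0}$. By Lemma \ref{compact}(iii), for $t$ in a compact interval $I$ that is a neighborhood of $t_0$ in $[0,t_*]$, and for small $h$, the sets $\hat E^h_t$ and $E^*_t$ are normal graphs over $\pa E$. Their heights satisfy $f^h\to f$ in $C^2$ uniformly on $I$, and $f\in C(I;C^2)$.

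Let $t=kh<t_h$ with $t,t+h\in I$, and write $A:=E^h_t$. Let $hv$ be the height of $E^h_{t+h}$ over $\pa A$. For $x\in\pa E$ consider the points
\[
y_0:=x+f^h(t,x)\nu(x),\qquad y_1:=x+f^h(t+h,x)\nu(x).
\]
Their distance tends to zero uniformly as $h\to0$. Moreover $d_A(y_0)=0$ and $d_A(y_1)=hv(\pi_{\pa A}(y_1))$. Since $\nabla d_A=\nu_A\circ\pi_{\pa A}$, the mean value theorem gives a point $\zeta$ between $y_0$ and $y_1$ with
\[
\frac{f^h(t+h,x)-f^h(t,x)}h\;\nu(x)\cdot\nu_A(\pi_{\pa A}(\zeta))=v(\pi_{\pa A}(y_1)).
\]
Recall that $|v-V_A|\le C_M\sqrt h$. By Step 1, the difference quotient therefore differs by $o(1)$, uniformly in $t$ and $x$, from the right-hand side of \eqref{graphflow} for $E_t^*$. That right-hand side is continuous in $(t,x)$. Summing over the time steps and letting $h\to0$, we obtain \eqref{graphflow} in integrated form. Thus $f\in C^1(I;C^0)$ and \eqref{graphflow} holds.
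\end{proof}

\section{Proof of the main theorem}

\begin{theorem}\label{local}
Let $E_0\subset\R^2$ be a bounded open set of class $C^4$ with $|E_0|=1$, and let $0<\hat\sigma<r(E_0)$. There are $T_0,\hat C,\hat\delta>0$ such that the following holds for every $\delta\in(0,\hat\delta]$. For $h\le\tilde h(\delta)$, the approximate constrained flat flow from $E_0$ is unique on $[0,T_0]$. It consists there of normal graphs over $\pa E_0$, whose heights satisfy
\[
\|f^{h,\delta}(t)\|_{H^3(\pa E_0)}\le\hat C,\qquad\|f^{h,\delta}(t)\|_{L^\infty(\pa E_0)}\le\hat\sigma.
\]
As $h\to0$, the heights converge in $C^3(\pa E_0)$ uniformly on $[0,T_0]$, and hence in $L^\infty([0,T_0];H^3(\pa E_0))$, to a function
\[
f\in C([0,T_0];C^3(\pa E_0))\cap C^1([0,T_0];C^0(\pa E_0))
\]
that does not depend on $\delta$. The normal graphs with heights $f(t)$ form the unique classical solution of \eqref{flow} on $[0,T_0]$ starting from $E_0$.
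\end{theorem}

\begin{proof}
We use the construction of Section \ref{sec:iteration} with $r=r(E_0)/2$ and $T_1=1$, and set $\hat\delta:=\delta_0$. By Proposition \ref{limit}, we can choose $0<T_0<\liminf_{h\to0}t_h$. On $[0,T_0]$, all the limits given by that proposition coincide, by Lemma \ref{unique}. So the whole family $E^h_t$ converges in $C^3$, uniformly on $[0,T_0]$, to a classical solution, which is unique by the same lemma.

After decreasing $T_0$, this solution consists of normal graphs over $\pa E_0$ with $|f|<\hat\sigma$. Since $E_0$ is of class $C^4$, the uniform version of Lemma \ref{compact}(iii) applies with $m=3$. Together with \eqref{identify}, it gives all the assertions, with $\hat C:=1+\max_t\|f(t)\|_{H^3(\pa E_0)}$.
\end{proof}

\section{Convergence up to the maximal time}

\begin{theorem}\label{global}
Let $E_0$ be as in Theorem \ref{local}, and let $\{E_t\}_{t\in[0,T_e)}$ be a classical solution of \eqref{flow} starting from $E_0$. For each $T<T_e$ there is $\delta(T)>0$ with the following property. If $0<\delta\le\delta(T)$, then the approximate constrained flat flow from $E_0$ is unique on $[0,T]$ for all small $h$, and
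\[
E^{h,\delta}_t\to E_t\quad\text{in }C^3,\text{ uniformly on }[0,T],\text{ as }h\to0.
\]
\end{theorem}

\begin{proof}
Fix $T_1\in(T,T_e)$. By Lemma \ref{compact}(i), the number $r:=\frac12\min_{[0,T_1]}r(E_t)$ is positive. We use the construction of Section \ref{sec:iteration} with these $r$ and $T_1$, and set $\delta(T):=\delta_0$.

By Lemma \ref{unique}, any limit given by Proposition \ref{limit} satisfies $E^*_t=E_t$ on $[0,t_*]$. In particular $r(E^*_{t_*})\ge2r$, which forces $t_*=T_1$. Every sequence $h\to0$ has such a subsequence. Therefore $t_h\to T_1>T$, and $E^h_t\to E_t$ in $C^3$ uniformly on $[0,T]$. The theorem now follows from \eqref{identify}.
\end{proof}

\end{document}
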